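\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\hp}{hp}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\title{The threshold for covering random graphs by $r$ monochromatic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense must a random graph be before every $r$-colouring of its edges admits a cover of the vertices by $r$ monochromatic trees? This question goes back to Bal and DeBiasio. Buci\'c, Kor\'andi and Sudakov located the exponent of the threshold up to a factor of order $\sqrt r$. We determine it asymptotically: the threshold is $n^{-(1+o(1))/2^{r-1}}$, where the error term vanishes as $r\to\infty$. For trees of distinct colours we find the sharp threshold for every $r$. It is $(k\log n/n)^{1/k}$ with $k=2^{r-1}$. We also show that the underlying Helly-type problem for $r$-partite hypergraphs has the answer $(1-o(1))2^r$, contrary to the expectation of Buci\'c, Kor\'andi and Sudakov.
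\end{abstract}

\section{Introduction}

Which graphs can be covered by $r$ monochromatic trees, however their edges are coloured with $r$ colours? Complete graphs can, by the monochromatic stars at any one vertex. Questions of this kind started with Gerencs\'er and Gy\'arf\'as \cite{GG} and were developed by Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP}; see \cite{Gy} for a survey.

Write $\tc_r(G)$ for the least $m$ such that every $r$-edge-colouring of $G$ has $m$ monochromatic trees, or equivalently $m$ monochromatic components, which cover $V(G)$. A single vertex counts as a tree of any colour. An independent set of size $r$ already forces $\tc_r(G)\ge r$, so $r$ is the best value one can hope for in a sparse graph. This paper is about how many edges it takes to attain this value.

\subsection{Covering random graphs}

Bal and DeBiasio \cite{BD} were the first to consider the question for the random graph $\Gnp$. They conjectured that $r$ trees suffice with high probability (w.h.p.), and can even be taken disjoint, once $np^r\ge(1+\eps)r\log n$. This is the point at which every $r$ vertices acquire a common neighbour. Kohayakawa, Mota and Schacht \cite{KMS} confirmed the order of magnitude for $r=2$, and reported a counterexample of Ebsen, Mota and Schnitzer for $r\ge3$. Buci\'c, Kor\'andi and Sudakov \cite{BKS} then showed that the correct exponent is exponentially small in $r$.

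\begin{thm}[Buci\'c, Kor\'andi, Sudakov]\label{thm:BKS}
For every $r$ there are $c,C>0$ such that $G\sim\Gnp$ w.h.p.\ satisfies $\tc_r(G)>r$ when $p<(c\log n/n)^{\sqrt r/2^{r-2}}$, and $\tc_r(G)\le r$ when $p>(C\log n/n)^{1/2^r}$.
\end{thm}

Later progress on this threshold concerned three colours. Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke \cite{KMMS} improved the exponent $1/8$ to $1/6$, and Brada\v{c} and Buci\'c \cite{BB} proved that the threshold is $(\log n/n)^{1/4}$. We improve both bounds of Theorem~\ref{thm:BKS}, so that the two exponents agree asymptotically.

\begin{thm}\label{thm:main}
Let $r\ge2$ and $\eps>0$ be fixed, let $k=2^{r-1}$ and let $G\sim\Gnp$.
\begin{enumerate}[label=(\alph*)]
\item If $r$ is sufficiently large and $np^{(1-r^{-1/3})k}\le1$, then w.h.p.\ $\tc_r(G)>r$.
\item If $np^k\ge(1+\eps)k\log n$, then w.h.p.\ $\tc_r(G)\le r$.
\end{enumerate}
\end{thm}

So the covering form of the conjecture of Bal and DeBiasio becomes true when $r$ is replaced by $2^{r-1}$ in the condition on $p$, and asymptotically nothing smaller will do. By the results above, the exponent in part (b) is also exactly right for $r=2$ and $r=3$.

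\subsection{Covering by trees of distinct colours}

The stars that cover a complete graph have distinct colours. Bal and DeBiasio \cite{BD} introduced the problem of finding covers with this additional property in other graphs. For random graphs we solve it for every number of colours.

\begin{thm}\label{thm:distinct}
Let $r\ge2$ and $0<\eps<1$ be fixed, let $k=2^{r-1}$ and let $G\sim\Gnp$.
\begin{enumerate}[label=(\alph*)]
\item If $np^k\le(1-\eps)k\log n$, then w.h.p.\ some $r$-colouring of $G$ has no cover by monochromatic trees of distinct colours.
\item If $np^k\ge(1+\eps)k\log n$, then w.h.p.\ every $r$-colouring of $G$ has such a cover, and the trees can be chosen to share a vertex.
\end{enumerate}
\end{thm}

\subsection{Covering partite hypergraphs}

The lower bound in Theorem~\ref{thm:main} comes from a partite version of a Helly-type problem of Erd\H{o}s, Hajnal and Tuza \cite{EHT}. A \emph{cover} of a hypergraph $H$ is a set of vertices meeting every edge, and $\tau(H)$ is the smallest size of a cover. If $H$ is an $r$-partite $r$-graph, a cover is \emph{transversal} if it has one vertex in each part. Following \cite{BKS}, let $\hp_r(k)$ be the supremum of $\tau(H)$ over all $r$-partite $r$-graphs $H$ in which every set of at most $k$ edges has a transversal cover.

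Let $K_r$ be the smallest $k$ with $\hp_r(k)=r$. It was shown in \cite[Theorems 6.3 and 6.6]{BKS} that $\Omega(2^r/\sqrt r)\le K_r\le2^r$. The authors asked for the value of $K_r$ and expected their lower bound, which is tight for small $r$, to be nearer the truth. In fact the upper bound is asymptotically correct.

\begin{thm}\label{thm:helly}
For all sufficiently large $r$ we have $(1-r^{-1/3})2^r\le K_r\le 2^r$.
\end{thm}

If one asks for a transversal cover of $H$ in the conclusion, then the hypergraph $\{0,1\}^r$ shows at once that $2^r$ edges have to be checked. However, it has cover number two. The difficulty lies in ruling out the covers which take several vertices from some parts and none from others.

\subsection{Covering graphs of large minimum degree}

Let $\gamma_r$ be the supremum of all $\gamma$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\gamma)n$ has $\tc_r(G)\le r$. A conjecture of Bal and DeBiasio \cite{BD} would give $\gamma_r=1/(r+1)$. Di Braccio and Patel \cite{DP} disproved it, using a construction from \cite{BKS}, and their bound shows that $\gamma_r$ is exponentially small. In the other direction, $\gamma_r\ge2^{-r}$ by \cite[Theorem 1.6]{BKS}. Our construction gives the order of magnitude.

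\begin{thm}\label{thm:mindeg}
As $r\to\infty$ we have $2^{-r}\le\gamma_r\le(2+o(1))2^{-r}$.
\end{thm}

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects the facts about random graphs that we need. In Section~\ref{sec:upper} we prove a theorem about assigning orthogonal vectors to adjacent vertices of $\Gnp$, which gives our upper bounds. The hypergraph construction is in Section~\ref{sec:construction}, which can be read on its own. We deduce the theorems above in Section~\ref{sec:proofs}, and list what remains open in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

All colourings are edge-colourings, and logarithms are natural unless a base is shown. For a set $B$ of vertices, $N(B)$ is the set of common neighbours of $B$, with $N(\emptyset)=V(G)$. We write $\Gamma(A)$ for the set of vertices outside $A$ that have a neighbour in $A$.

We use Chernoff's inequalities \cite[Theorem 2.1]{JLR}. In particular, a binomial random variable $X$ with mean $\mu$ satisfies
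\begin{equation}\label{eq:chernoff}
\mathbb P(X\le\eta\mu)\le e^{-(1-\eta+\eta\log\eta)\mu}\qquad\text{for }0<\eta<1.
\end{equation}

\begin{lem}[{\cite[Lemma 3.8]{KMNSS}}]\label{lem:edge}
W.h.p.\ every two disjoint sets of at least $10\log n/p$ vertices in $\Gnp$ are joined by an edge.
\end{lem}

Part (i) of the next lemma is a version of \cite[Lemma 2.3]{BKS} with the best possible constant in the density.

\begin{lem}\label{lem:expand}
For every integer $k\ge2$ and every $\eps>0$ there is $\eta>0$ with the following property. If $np^k=(1+\eps)k\log n$ and $m=\lfloor\eta/p\rfloor$, then w.h.p.\ the following hold in $\Gnp$.
\begin{enumerate}[label=(\roman*)]
\item If $A,B$ are disjoint, $1\le|A|\le m$ and $|B|=k-1$, then $|N(B)\cap\Gamma(A)|\ge\eta|A|\log n$.
\item Every $k$ vertices have at most $\log^2n$ common neighbours.
\item If $|B|=k-1$, then every two disjoint subsets of $N(B)$ of size at least $\frac12\eta m\log n$ are joined by an edge.
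\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $A$ and $B$, and put $a=|A|$. Then $|N(B)\cap\Gamma(A)|$ is binomial with mean
\[
\mu=(n-a-k+1)p^{k-1}\bigl(1-(1-p)^a\bigr)\ge(1-\eta-o(1))anp^k\ge(1+\eps/2)ka\log n,
\]
provided that $\eta$ is small. For small $\eta$, inequality \eqref{eq:chernoff} bounds the probability of failure by $n^{-(1+\eps/4)ka}$. There are at most $n^{a+k-1}\le n^{ka}$ choices of $A$ and $B$, and $\sum_{a\ge1}n^{-\eps ka/4}=o(1)$.

(ii) A given $k$-set fails with probability at most $(enp^k/\log^2n)^{\log^2n}=n^{-\omega(1)}$.

(iii) Fix $B$ and expose the edges that meet it. With probability $1-n^{-\omega(1)}$ we have $|N(B)|\le2np^{k-1}=O(\log n/p)$. There are then $e^{O(\log n/p)}$ pairs of subsets to consider, and each pair has no edge between its members with probability $e^{-\Omega(\log^2n/p)}$. Hence $B$ fails with probability $n^{-\omega(1)}$.
\end{proof}

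\begin{cor}\label{cor:expand}
In the setting of Lemma~\ref{lem:expand}, the following hold w.h.p.\ for any fixed positive integers $t$ and $M$.
\begin{enumerate}[label=(\roman*)]
\item If $A_1,A_2,B$ are disjoint sets of sizes $m$, $t$ and $k-2$, then
$|N(B)\cap\Gamma(A_1)\cap\Gamma(A_2)|\ge\eta^2t\log n/(2p)$.
\item If $|B|=k-1$ and $|F|\le M$, then $N(B)\setminus F$ induces a connected graph, and every vertex has a neighbour in $N(B)\setminus F$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $v\in A_2$, the set $N(B\cup\{v\})\cap\Gamma(A_1)$ has at least $\eta m\log n$ vertices. Two such sets share at most $\log^2n$ vertices. So their union has at least $t\eta m\log n-t^2\log^2n-t\ge\eta^2t\log n/(2p)$ vertices outside $A_2$.

(ii) By Lemma~\ref{lem:expand}(i), each vertex outside $B$ has at least $\eta\log n>M$ neighbours in $N(B)$. The vertices of $B$ are adjacent to all of $N(B)$, so the second assertion follows. Now let $Q$ be the vertex set of a component of the graph induced by $N(B)\setminus F$. Since $N(B)\cap\Gamma(Q)\subseteq F$, Lemma~\ref{lem:expand}(i) forces $|Q|>m$. Applied to an $m$-subset of $Q$, it then gives $|Q|\ge\eta m\log n-M$. By Lemma~\ref{lem:expand}(iii) there cannot be two components this large.
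\end{proof}

For the lower bounds we need independent sets with few common neighbours.

\begin{lem}\label{lem:sparse}
Let $k\ge2$ be fixed and let $G\sim\Gnp$.
\begin{enumerate}[label=(\roman*)]
\item If $0<\eps<1$ is fixed and $np^k\le(1-\eps)k\log n$, then w.h.p.\ $G$ has an independent $k$-set with no common neighbour.
\item For every $M>k$ there is $c>0$ such that, if $np^k\le c\log n$, then w.h.p.\ $G$ has an independent $M$-set in which no $k$ vertices have a common neighbour.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is a case of \cite[Lemma 6.4]{BD}, stated in this form in \cite[Lemma 2.5]{BKS}. Part (i) is a standard second moment calculation. By monotonicity we may assume that $np^k=(1-\eps)k\log n$. A given $k$-set is as required with probability $(1+o(1))e^{-np^k}$, so the expected number of such sets tends to infinity. Two $k$-sets that share $j<k$ vertices are both as required with probability at most $(1-2p^k+p^{2k-j})^{n-2k}=(1+o(1))e^{-2np^k}$, because $np^{k+1}\to0$. Chebyshev's inequality completes the proof.
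\end{proof}

\section{Upper bound at the threshold}\label{sec:upper}

The bound $2^r$ in \cite{BKS} comes from Alon's theorem on set pairs \cite{Alon}, where it arises as the dimension of a tensor product. We work in this space directly. It carries a bilinear form under which adjacent vertices become orthogonal. Recall that a subspace is \emph{totally isotropic} if the form vanishes on it, and that for a non-degenerate form such a subspace has at most half the full dimension. Nearly all vertices of a random graph will be mapped into one such subspace, and this is where we gain a factor of two. To deal with the remaining vertices we start from a bootstrapping argument modelled on those in \cite{BKS,KMNSS}.

\begin{thm}\label{thm:orth}
Let $k\ge2$, $T\ge1$ and $\eps>0$ be fixed, and let $np^k\ge(1+\eps)k\log n$. Then w.h.p.\ $G\sim\Gnp$ has the following property. Let $U$ be any real vector space of dimension at most $2k$ with a symmetric or skew-symmetric bilinear form. Let $u\colon V(G)\to U$ take at most $T$ values and satisfy $\langle u(v),u(w)\rangle=0$ whenever $v=w$ or $vw\in E(G)$. Then there is a vertex $v$ such that $\langle u(v),u(w)\rangle=0$ for all $w\in V(G)$.
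\end{thm}

\begin{proof}
The property is preserved by adding edges, so we may assume that $np^k=(1+\eps)k\log n$. Take $\eta$ and $m$ from Lemma~\ref{lem:expand}, fix an integer $t>20T/\eta^2$, and put $M=Tt$. Assume that $n$ is large and that $G$ satisfies the conclusions of Lemmas~\ref{lem:edge} and~\ref{lem:expand} and Corollary~\ref{cor:expand}.

Suppose that $u$ is a counterexample. Replace $U$ by the span of the values of $u$, and then take the quotient by the kernel of the form. Now the form is non-degenerate, the values of $u$ span $U$, and none of them is zero.

Call a non-empty fibre of $u$ a \emph{class}, and call a class \emph{large} if it has at least $10\log n/p$ vertices. Some class is large. By Lemma~\ref{lem:edge}, the values of the large classes span a totally isotropic subspace. Extend it to a maximal totally isotropic subspace $L$, and let $d=\dim L$, so that $1\le d\le k$. Each $u(v)$ is orthogonal to itself, so by maximality
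\begin{equation}\label{eq:max}
u(v)\in L^\perp\quad\text{if and only if}\quad u(v)\in L.
\end{equation}
Let $\bar u(v)$ be the image of $u(v)$ in the $d$-dimensional space $U/L^\perp$, and let $Z=\{v:\bar u(v)\ne0\}$. The images span $U/L^\perp$, so $Z$ is non-empty. It is a union of classes that are not large, so
\begin{equation}\label{eq:Z}
|Z|\le10T\log n/p.
\end{equation}

\begin{claim}\label{cl:closed}
If $v$ has neighbours $w_1,\dots,w_d$ whose images form a basis of $U/L^\perp$, then $v\in Z$.
\end{claim}
\begin{proof}
Otherwise $u(v)\in L$ by \eqref{eq:max}. Then $u(v)$ is orthogonal to $L^\perp$ and to $u(w_1),\dots,u(w_d)$, which together span $U$. This contradicts $u(v)\ne0$.
\end{proof}

Let $A$ be a largest class in $Z$, with value $a$ and image $\bar a$. Choose a set $B_0$ of $d-1$ vertices whose images complete $\bar a$ to a basis. Let $F$ be the set of vertices whose images are not multiples of $\bar a$.

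\begin{claim}\label{cl:structure}
We have $d=k$ and $|F|\le M$.
\end{claim}
\begin{proof}
We first show that $|A|>m$. If not, extend $B_0$ to a $(k-1)$-set $B$ disjoint from $A$. Claim~\ref{cl:closed} gives $N(B)\cap\Gamma(A)\subseteq Z$. By Lemma~\ref{lem:expand}(i) we get $|Z|\ge\eta|A|\log n>T|A|$, contrary to the choice of $A$.

Fix an $m$-subset $A_1$ of $A$. If $d<k$, extend $B_0$ to a $(k-2)$-set $B$ disjoint from $A_1$, and let $A_2$ be any $t$ further vertices. If $d=k$ and $|F|>M$, let $A_2$ consist of $t$ vertices from a single class in $F$. The image of this class is independent of $\bar a$, and we let $B$ be $k-2$ vertices whose images complete these two vectors to a basis. In both cases, Claim~\ref{cl:closed} gives $N(B)\cap\Gamma(A_1)\cap\Gamma(A_2)\subseteq Z$. By Corollary~\ref{cor:expand}(i) and the choice of $t$, this contradicts \eqref{eq:Z}.
\end{proof}

It follows that $\dim U=2k$ and $L^\perp=L$. Consider the subspace
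\[
P=\{z\in L+\R a:\ \langle z,u(w)\rangle=0\text{ for all }w\in B_0\}.
\]
The functionals $\langle\cdot,u(w)\rangle$ for $w\in B_0$, together with $\langle\cdot,a\rangle$, form a basis of the dual of $L$. Hence $\dim P=(k+1)-(k-1)=2$, and $P\cap L$ is spanned by a vector $\ell$ with $\langle\ell,a\rangle\ne0$. Then $\langle\ell,z\rangle\ne0$ for $z\in P\setminus L$, so $P$ is not totally isotropic.

Every vertex $v\in N(B_0)\setminus F$ has $u(v)\in P$. Two adjacent vertices of this set have proportional values, since otherwise their values would span $P$ and make it totally isotropic. By Corollary~\ref{cor:expand}(ii) the set induces a connected graph, so all its values are non-zero multiples of one vector $z$. Moreover, every vertex of $G$ has a neighbour in the set. Thus $z$ is orthogonal to all values of $u$, which contradicts non-degeneracy.
\end{proof}

\section{A construction for \texorpdfstring{$r$}{r}-partite hypergraphs}\label{sec:construction}

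We regard a word $e=(e_1,\dots,e_r)$ as the set $\{(1,e_1),\dots,(r,e_r)\}$. A family of words is then an $r$-partite $r$-graph, and two words \emph{meet} if they agree in some position. The aim of this section is the following result.

\begin{thm}\label{thm:construction}
For all large $r$ there are finite families $H$ and $\B$ of words of length $r$ such that $\tau(H)>r$, $|\B|=(1-o(r^{-1/3}))2^r$, and every word of $H$ meets all but at most one word of $\B$.
\end{thm}

Let us describe the idea. The words of $\B$ are permutations of $r$ symbols. So we may put all the constant words in $H$, and then a cover $C$ of size $r$ must use each symbol exactly once. Each permutation is written from left to right, with a choice between two symbols in every position. To find an edge which avoids $C$, we go through the positions and in each one select a symbol that eliminates one of the two choices, so that a single permutation survives. We get stuck only if $C$ contains both choices in some position. But then both symbols are available to us in all other positions. We arrange that the first symbol, if it is rejected, reappears within one set of later positions, and that the second, if it is rejected, reappears within a disjoint set. This allows us to eliminate both choices at once.

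A permutation has no choice left in its last position. To avoid this loss we place the positions on a cycle, and we include short windows after which the rule forgets its past.

\subsection{Good sequences}

Throughout this section $r$ is large, and
\[
s=\lfloor0.45\log_2r\rfloor,\qquad q=2s+1,\qquad D=12s^2.
\]
All intervals are intervals of integers, and the length of an interval is its number of elements. A \emph{window of the first kind} is an interval $[3Dj+1,3Dj+q]$, with $j\in\Z$, that lies in $[1,r/4]$. A \emph{window of the second kind} is such an interval that lies in $[r/2,3r/4]$. Translates of these intervals by multiples of $r$ are also called windows.

Let $x\in\{0,1\}^{\Z}$ satisfy $x_{t+r}=x_t$ for all $t$. A \emph{run} is an interval, not necessarily maximal, on which $x$ is constant. A window is \emph{full} if $x$ equals $1$ on it. We call $x$ \emph{good} if it has a full window of each kind, and no interval of length $5D$ contains two disjoint runs of lengths $2s$ and $s$.

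\begin{lem}\label{lem:count}
There are $(1-o(r^{-1/3}))2^r$ good sequences.
\end{lem}

\begin{proof}
Choose $x_1,\dots,x_r$ uniformly at random. There are $\Omega(r/D)$ disjoint windows of each kind, so the first condition fails with probability at most $2\exp(-\Omega(2^{-q}r/D))=\exp(-\Omega(r^{0.1}/\log^2r))$. By a union bound over the positions of the two runs, the second fails with probability $O(rD2^{-3s})=O(r^{-0.35}\log^2r)$.
\end{proof}

Call $u\in\Z$ an \emph{alarm} if $x_{u-2s}=1$ and $x_{u-2s+1}=\dots=x_u=0$. A good sequence has the following two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} There is no run of length $3s$.
\item\label{P2} If $u$ is an alarm, then $(u,u+4D]$ contains no run of length $s$. In particular, any two alarms are more than $4D$ apart.
\end{enumerate}

\subsection{From sequences to permutations}

Fix a good sequence $x$ and a full window $I$. We now write an integer, which we call a \emph{symbol}, in each position $t>\max I$ in turn. We keep a queue of symbols, which at first holds the elements of $I$ in increasing order. Step $t$ has three parts.
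\begin{enumerate}
\item If a symbol was set aside in step $t-D$, return it to the front of the queue. Let $h_t$ be the symbol which is now at the front.
\item If $x_t=0$, write $t$. If $x_t=1$, write $h_t$, delete it from the queue, and add $t$ at the back.
\item If $t$ is an alarm, take $h_t$ out of the queue and set it aside.
\end{enumerate}
Between steps exactly $q$ symbols are waiting, in the queue or aside. By \ref{P2} at most one of them is aside.

Let $J$ be a later full window. By \ref{P2} there is no alarm in $[\min J-D,\max J]$. So nothing is aside when $J$ begins, and the $q$ steps of $J$ replace the contents of the queue by the elements of $J$ in increasing order. From then on, the process agrees with the one started at $J$. Since there are full windows arbitrarily far to the left, we obtain a single process defined for all $t\in\Z$. Shifting positions by $r$ shifts all its symbols by $r$. It also has the following property.
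\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{P3} If $I$ is a full window and $t>\max I$, then $h_t$ is determined by the restriction of $x$ to $[\min I,t)$.
\end{enumerate}

Step $t$ chooses between the symbols $t$ and $h_t$. The next lemma says that the places where the rejected symbol can reappear are disjoint in the two cases. Let
\[
R=[1,2s)\cup[D,D+3s).
\]

\begin{lem}\label{lem:landing}
Let $x$ be good and let $t\in\Z$.
\begin{enumerate}[label=(\alph*)]
\item If $x_t=0$, then the symbol $h_t$ is written in position $t+d$ for some $d\in R$.
\item If $x_t=1$, then the symbol $t$ is written in position $t+d$ for some $d\in[1,2D]\setminus R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We prove that one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item\label{early} The symbol $h_t$ is written in $(t,t+2s)$.
\item\label{late} There is an alarm $u\ge t$ such that $x$ is zero on $[t,u]$, and $h_t$ is written in $[u+D,u+D+s)$.
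\end{enumerate}
This suffices, because $u-t<2s$ in the second case. Let $v>t$ be minimal with $x_v=1$.

Suppose first that $[t,v)$ contains an alarm $u$. By \ref{P2} no symbol returns during the steps in $(t,u]$. So $h_t$ stays at the front, is set aside in step $u$, and returns in step $u+D$. By \ref{P2} again, $[u+D,u+D+s)$ contains a one, and no alarm or further return occurs there. The symbol $h_t$ is written at the first such one, which gives \ref{late}.

Suppose next that $[t-2D,t)$ contains an alarm. By \ref{P2}, the interval $[t,t+2s)$ contains at least two ones and no alarm. At most one symbol can return in front of $h_t$, so $h_t$ is written at the first or the second of these ones. This gives \ref{early}.

Finally, suppose that $[t-2D,v)$ contains no alarm. Then $h_t$ is written in position $v$. The maximal run containing $t$ lies in $[t-2D,v)$ by \ref{P1}. It contains no alarm, so its length is less than $2s$, and \ref{early} holds again.

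(b) Let $v$ be the first step with $h_v=t$. After step $t$, the symbol $t$ has at least $q-2=2s-1$ symbols ahead of it, and each step removes at most one of them. On the other hand, until $t$ reaches the front, each one in $x$ causes one of the $q-1$ older waiting symbols to be written. Using \ref{P1}, we see that $v$ exists and
\[
2s\le v-t\le3sq.
\]
If $x_v=1$, or if $x_v=0$ and \ref{early} holds at $v$, then $2s\le d<3sq+2s<D$, as required.

Otherwise \ref{late} holds at $v$, with some alarm $u$. Step $v-1$ removed a symbol from the queue, by the choice of $v$. It is not an alarm, by \ref{P2}, so $x_{v-1}=1$. Hence $u=v+2s-1$, and
\[
D+3s\le D+4s-1\le d<D+3sq+3s\le2D.\qedhere
\]
\end{proof}

Let $b(x)$ be the word written in positions $1,\dots,r$, with its symbols reduced modulo $r$. In words, we read both positions and symbols modulo $r$ from now on. By Lemma~\ref{lem:landing}(b) every integer is written somewhere, so periodicity shows that $b(x)$ is a permutation of $\Z_r$. Since $2D<r$, the same lemma shows that $b(x)_t=t$ if and only if $x_t=0$. In particular, different good sequences give different permutations.

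\subsection{The cover number}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $\B=\{b(x):x\text{ is good}\}$, which has the required size by Lemma~\ref{lem:count}. Let $H$ consist of all words of length $r$ over $\Z_r\cup\{*\}$ that meet all but at most one word of $\B$. Suppose that $H$ has a cover $C$ with $|C|\le r$.

For $\sigma\in\Z_r$, the constant word $(\sigma,\dots,\sigma)$ meets every permutation, so it lies in $H$. These $r$ words are disjoint. Therefore
\begin{equation}\label{eq:once}
\text{each $\sigma\in\Z_r$ is the symbol of exactly one element of $C$, and $*$ does not occur in $C$.}
\end{equation}
Define a periodic sequence $y$ by $y_t=0$ if $(t,t)\in C$, and $y_t=1$ otherwise. It need not be good.

\begin{claim}\label{cl:windows}
There is a window of each kind on which $y$ equals $1$.
\end{claim}
\begin{proof}
Suppose that every window $I$ of one kind has an element $t_I$ with $(t_I,t_I)\in C$. The intervals $(t_I,t_I+2D]$ are disjoint modulo $r$. Let $e$ have the symbol $t_I$ throughout $(t_I,t_I+2D]$ for each $I$, and $*$ elsewhere. By \eqref{eq:once}, $e$ is disjoint from $C$. Every good $x$ has a full window $I$ of this kind, and then $b(x)$ has the symbol $t_I$ somewhere in $(t_I,t_I+2D]$ by Lemma~\ref{lem:landing}(b). So $e\in H$, a contradiction.
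\end{proof}

Let $I_1\subseteq[1,r/4]$ and $I_2\subseteq[r/2,3r/4]$ be such windows, and let $I_3=I_1+r$. The intervals $J_i=[\min I_i,\min I_{i+1})$, for $i=1,2$, partition the positions modulo $r$. Each has length at most $3r/4$.

Call a partial word $e$, defined on an interval $J$, \emph{forcing} if it is disjoint from $C$, and every good $x$ for which $b(x)$ does not meet $e$ agrees with $y$ on $J$.

\begin{claim}\label{cl:forcing}
For $i=1,2$ there is a forcing word on $J_i$.
\end{claim}
\begin{proof}
The empty word is forcing. Let $t\in J_i$, and suppose that $e$ is a forcing word on $[\min I_i,t)$. We extend it to position $t$.

If $y_t=1$, set $e_t=t$. This avoids $C$, and it meets $b(x)$ whenever $x_t=0$. So the extension is forcing.

Now let $y_t=0$. Then $(t,t)\in C$ and $t>\max I_i$. Let $X$ be the set of good sequences that agree with $y$ on $[\min I_i,t)$. If $X$ is empty, set $e_t=*$. Otherwise, by \ref{P3}, all members of $X$ have the same symbol $h=h_t$. If $(t,h)\notin C$, set $e_t=h$. This meets $b(x)$ whenever $x\in X$ and $x_t=1$, so the extension is again forcing.

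It remains to rule out the case in which $C$ contains both $(t,t)$ and $(t,h)$. Extend $e$ to a word $e'$ by setting
\[
e'_{t+d}=\begin{cases}h&\text{if }d\in R,\\ t&\text{if }d\in[1,2D]\setminus R,\end{cases}
\]
and putting $*$ in all remaining positions. No position is assigned twice, because $3r/4+2D<r$. By \eqref{eq:once}, $C$ uses the symbols $t$ and $h$ only in position $t$, so $e'$ is disjoint from $C$. If $x$ is good and $x\notin X$, then $b(x)$ meets $e$, since $e$ is forcing. If $x\in X$, then $b(x)$ meets $e'$ by Lemma~\ref{lem:landing}, whichever value $x_t$ takes. So $e'\in H$, a contradiction.
\end{proof}

Together, the forcing words on $J_1$ and $J_2$ form a word $e$ of length $r$ which is disjoint from $C$. It meets $b(x)$ for every good $x\ne y$, so $e\in H$. This final contradiction shows that $\tau(H)>r$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

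\begin{proof}[Proof of Theorem~\ref{thm:helly}]
The upper bound is \cite[Theorem 6.3]{BKS}. For the lower bound, take $H$ and $\B$ from Theorem~\ref{thm:construction}. Given fewer than $|\B|$ edges of $H$, some word of $\B$ meets them all, and this word is a transversal cover. Since $\tau(H)>r$, we get $K_r\ge|\B|$.
\end{proof}

\subsection{Upper bounds}

To apply Theorem~\ref{thm:orth} we need boundedly many values. We arrange this by merging components, a device due to Brada\v{c} and Buci\'c \cite{BB}.

\begin{proof}[Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:distinct}(b)]
Assume that $G$ has the property in Theorem~\ref{thm:orth} with $k=2^{r-1}$ and $T=(2^r+1)^r$, and fix an $r$-colouring. It suffices to find a vertex whose $r$ monochromatic components cover $V(G)$. Suppose that there is none.

The space $U=(\R^2)^{\otimes r}$ has dimension $2k$. The $r$th tensor power of the determinant is a symmetric or skew-symmetric bilinear form on $U$, and
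\[
\Bigl\langle\bigotimes_{i=1}^r(1,\alpha_i),\ \bigotimes_{i=1}^r(1,\beta_i)\Bigr\rangle=\prod_{i=1}^r(\beta_i-\alpha_i).
\]
Label the monochromatic components by distinct non-zero reals. Let $\alpha_i(v)$ be the label of the component of colour $i$ that contains $v$, and put $u_0(v)=\bigotimes_i(1,\alpha_i(v))$. Then $u_0(v)$ and $u_0(w)$ are orthogonal exactly when $v$ and $w$ share a component. Choose a set $W$ of at most $2^r$ vertices whose vectors span all the others. By assumption no $u_0(v)$ is orthogonal to all the vectors. Hence for every $v$ there is some $w\in W$ that shares no component with $v$.

Now change the label of each component that misses $W$ to $0$, and define $u$ from the new labels in the same way. It takes at most $T$ values, and equal or adjacent vertices still have orthogonal values. For $v$ and $w$ as above, the labels still differ in every colour, so $\langle u(v),u(w)\rangle\ne0$. This contradicts Theorem~\ref{thm:orth}.
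\end{proof}

\subsection{Lower bounds}

We pass from hypergraphs to colourings as in \cite[Section 4]{BKS}, by spending one colour on the bulk of the graph. We include the short proof, since we need a form which applies to all three remaining statements.

\begin{lem}\label{lem:colour}
Let $H$ be a family of words of length $r-1$, and let $G$ be a graph with an independent set $S=\{v_e:e\in H\}$. Suppose that more than $r$ vertices outside $S$ have no neighbour in $S$. Suppose also that for each $z\notin S$ some word meets all $e\in H$ with $zv_e\in E(G)$. Then $G$ has an $r$-colouring with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\tau(H)\ge r$, there is no cover by $r$ monochromatic components.
\item If $H$ has no transversal cover, there is no cover by monochromatic components of distinct colours.
\end{enumerate}
\end{lem}

\begin{proof}
Assign to each $z\notin S$ a word as in the statement, and to $v_e$ the word $e$. Colour each edge $zv_e$ by a position in which the words of its ends agree, and give all other edges colour $r$. For $i<r$, the symbol in position $i$ is constant on each component of colour $i$. In colour $r$ the vertices of $S$ are isolated. So the words $e$ for which $v_e$ lies in any one given component have a common element, and for a component of colour $i<r$ we may take it in part $i$.

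Consider a cover by at most $r$ components. The vertices outside $S$ with no neighbour in $S$ are isolated in all colours below $r$. There are more than $r$ of them, so one is covered by a component of colour $r$, which misses $S$. The other components cover $S$, and so they yield a cover of $H$ with at most $r-1$ elements. If the colours are distinct, these elements lie in distinct parts.
\end{proof}

In the next two proofs $p=o(1)$, so w.h.p.\ $G$ has maximum degree $o(n)$. The first assumption of Lemma~\ref{lem:colour} then holds for every $S$ of bounded size.

\begin{proof}[Proof of Theorem~\ref{thm:distinct}(a)]
The family $H=\{0,1\}^{r-1}$ has $k$ words and no transversal cover. Every proper subfamily has one, namely the complement of an omitted word. Apply Lemma~\ref{lem:colour}(ii), with $S$ given by Lemma~\ref{lem:sparse}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
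Take $H$ and $\B$ from Theorem~\ref{thm:construction}, with $r-1$ in place of $r$. Then $\tau(H)\ge r$ and, for large $r$, $|\B|\ge(1-r^{-1/3})k$. So $np^{|\B|}\le1$. By Lemma~\ref{lem:sparse}(ii), w.h.p.\ there is an independent set $S$ of size $|H|$ in which every vertex of $G$ has fewer than $|\B|$ neighbours. Any family of fewer than $|\B|$ words of $H$ has a transversal cover in $\B$, so Lemma~\ref{lem:colour}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
Only the upper bound is new. Take $H$ and $\B$ as in the previous proof. Let $G$ consist of an independent set $S=\{v_e:e\in H\}$ and a clique on the other $n-|H|$ vertices. Reserve $r+1$ vertices of the clique, and split the rest as evenly as possible into sets $V_b$, $b\in\B$. Join $v_e$ to all of $V_b$ whenever $e$ meets $b$. Each $v_e$ misses at most one of these sets, so $\delta(G)\ge(1-1/|\B|)n-O_r(1)$. Lemma~\ref{lem:colour}(i) gives $\tc_r(G)>r$. Hence $\gamma_r\le1/|\B|=(2+o(1))2^{-r}$.
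\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

For trees of distinct colours, Theorem~\ref{thm:distinct} gives the sharp threshold. When colours may repeat, we have determined the exponent only asymptotically. It equals $1/2^{r-1}$ for $r=2$ and $r=3$. Does it take this value for all $r$, or at least for all large $r$? By the proof of Theorem~\ref{thm:main}(a), it does whenever $K_{r-1}=2^{r-1}$. We have not tried to optimise the error term in Theorem~\ref{thm:helly}, but our construction has to discard some sequences, so removing the error altogether would need a further idea.

A factor of two remains in Theorem~\ref{thm:mindeg}. The argument of Section~\ref{sec:upper} does not apply there, because a graph of large minimum degree may have two large sets with no edge between them. It would be interesting to know whether $2^r\gamma_r$ has a limit, and what it is.

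Finally, all our results concern covers, while the conjecture of Bal and DeBiasio asked for disjoint trees. Our lower bounds apply to partitions as well. Does $np^k\ge(1+\eps)k\log n$, with $k=2^{r-1}$, w.h.p.\ guarantee a partition into $r$ monochromatic trees in every $r$-colouring? For $r=2$ this is the question about the sharp constant left open in \cite{KMS}.

\end{document}
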